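\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}

\begin{document}

\title{Entropy of Random Walk Range on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula, in terms of effective resistance, for the time-averaged entropy of the range of a random walk on any graph of bounded degree. It is correct up to constant factors and, on recurrent graphs, an additive $O(\log n\log\log n)$. We also find the slowest possible growth of the entropy on a transient graph, answering a question of Benjamini, Kozma, Yadin and Yehudayoff. It is $\log^2 n$ for bounded degrees and $(\log\log n)^2$ in general.
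\end{abstract}

\section{Introduction}

How much information does it take to describe the set visited by a random walk? Benjamini, Kozma, Yadin and Yehudayoff \cite{BKYY} showed that after $n$ steps the entropy of this set has order $n/\log^2 n$ on $\Z^2$ and order $n$ on $\Z^d$, $d\ge3$. In both cases it is comparable to the size of the boundary of the set.

They asked two questions about other graphs. The first, whether the entropy is linear on transient vertex-transitive graphs, was settled by Windisch \cite{W}. He proved that for bounded degrees the entropy is comparable to the expected size of the range on uniformly transient graphs, and is of smaller order on uniformly recurrent graphs of subexponential growth. Chen, Xie and Zhao \cite{CXZ} later characterized linear growth for walks on groups. The second question is how small the entropy can be on a transient graph, and in particular whether it can be smaller than the $O(\log^2n)$ attained by certain trees. To our knowledge it has remained open.

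Here we compute the entropy on graphs of bounded degree, with no homogeneity assumption, and we answer the second question.

\subsection{Main Results}

All graphs are infinite, connected, locally finite and simple. The vertex set is $V$ and the degree of $x$ is $d(x)$. Let $S$ be simple random walk from a vertex $o$, let $R(n)=\{S(0),\dots,S(n)\}$, and let $H(n)$ be the entropy of $R(n)$. For $A\subset V$, let $\p A$ be the set of vertices of $A$ with a neighbor outside $A$.

Given $n\ge2$, put $\lambda=1-1/n$, and let $T$ be independent of $S$ with $\Pr[T=t]=\lambda^t/n$ for $t\ge0$. The \emph{averaged entropy} is
$$\overline H(n)=\sum_{t\ge0}\Pr[T=t]\,H(t).$$
Define
$$G(x,y)=\frac1{d(y)}\sum_{t\ge0}\lambda^t\Pr_x[S(t)=y],\qquad \rho(x)=G(x,x),$$
$$r(x,y)=\rho(x)+\rho(y)-2G(x,y).$$
Then $r$ is the effective resistance metric of the walk killed after time $T$. Let $B(x,s)=\{y\in V: r(x,y)\le s\}$, and set
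$$\Psi(n)=\sum_{x\in V}\frac{G(o,x)}{\rho(x)^2}\int_0^{\rho(x)}\frac{ds}{|B(x,s)|}.$$
On a general graph the boundary has to be counted at all scales. For finite $D\subset V$, let $\cN(D,s)$ be the largest size of a subset of $D\cap\{\rho\ge s\}$ with all mutual $r$-distances at least $s$. Set
$$\Phi(D)=|D|+\sum_{k\ge0}\cN(D,2^k).$$

\begin{thm}\label{thm:formula}
For every $\Delta$ there is a constant $C$ such that the following holds on every graph with degrees at most $\Delta$, for every $o$ and $n\ge16$. If $X$ and $Y$ are any two of
$$\overline H(n),\qquad \Psi(n),\qquad \E[\Phi(\p R(T))],$$
then $X\le C(Y+\log n\log\log n)$. Moreover $\overline H(n)\le C\Psi(n)$. If the graph is transient, then $X\le CY$ for all large $n$.
\end{thm}

The ball $B(x,s)$ contains the graph ball of radius $\lfloor s/2\rfloor$. So the integral in $\Psi$ has order one whenever graph balls grow uniformly at least like a power larger than $1$. In that case
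$$\Psi(n)\asymp n\,\E[\rho(S(T))^{-2}].$$
This gives $n$ on $\Z^d$ for $d\ge3$, and $n/\log^2n$ on $\Z^2$, where $\rho\asymp\log n$. On the Sierpi\'nski gasket graph, where $\rho\asymp n^{1-\log3/\log5}$ by \cite{J}, it gives $n^{\log(9/5)/\log5}$.

The next two theorems involve no averaging.

\begin{thm}\label{thm:bounded}
There is a universal $c>0$ such that on every transient graph of bounded degree, $H(n)\ge c\log^2n$ for all large $n$.
\end{thm}

Thus the trees of \cite{BKYY} are optimal among graphs of bounded degree. They are far from optimal among all graphs.

\begin{thm}\label{thm:general}
There are universal $c,C>0$ such that:
\begin{enumerate}
\item On every transient graph, $\max_{t\le n}H(t)\ge c(\log\log n)^2$ for all large $n$.
\item There is a transient graph with $H(n)\le C(\log\log n)^2$ for all $n\ge16$.
\end{enumerate}
\end{thm}

In particular, $H(n)=o((\log\log n)^2)$ implies recurrence, and $o$ cannot be replaced by $O$.

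Section~\ref{sec:prelim} bounds the probability of a given range by an inverse determinant of the Green function on its boundary. This strengthens \cite[Lemma 3]{BKYY} and is used in all three lower bounds. Its proof exploits the fact that a certain product of Green functions does not depend on an ordering, an idea familiar from Wilson's algorithm (see \cite{KRS}).

Section~\ref{sec:formula} proves Theorem~\ref{thm:formula}, lower bound first. The difficulty there is that the walk may be forced through a bottleneck, where it leaves no boundary. The upper bound follows the multiscale description of \cite{BKYY}, with resistance cells in place of squares. We control covering of a cell by chaining in the resistance metric and the Ray--Knight theorem, as in the work on cover times \cite{BDNP,DLP}. Foster's identity on reduced networks is also a tool of \cite{DLP}.

Section~\ref{sec:transient} proves Theorems~\ref{thm:bounded} and~\ref{thm:general}. It does not depend on Section~\ref{sec:formula}.

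\section{Entropy and Resistance}\label{sec:prelim}

\subsection{Entropy}

Logarithms are natural, and $I$ denotes mutual information. Besides the chain rule we use two standard facts; see \cite[Chapter 2]{CT}.

\begin{prop}\label{prop:ent}
Let $X,Y$ be discrete random variables.
\begin{enumerate}
\item For any family of probability vectors $q(\cdot\,|\,y)$, we have $H(X|Y)\le\E[-\log q(X|Y)]$.
\item If $(X,Y)\in\Gamma$ a.s.\ and $\phi(y)=\Pr[(X,y)\in\Gamma]$, then $I(X;Y)\ge\E[-\log\phi(Y)]$.
\end{enumerate}
\end{prop}

The second follows from the first by taking for $q(\cdot\,|\,y)$ the law of $X$ conditioned on $(X,y)\in\Gamma$.

\subsection{Resistance}

\paragraph{Notation.}
In this section and the next, the walk is killed after time $T$, and $R=R(T)$. In this section we also allow $\lambda=1$ and $T=\infty$ if the graph is transient. Let $h(x,y)=\Pr_x[y\in R]$ and $h(y)=h(o,y)$. Let $G_U$ be the Green function, normalized like $G$, of the walk which is also killed on hitting $U$. Write $G_z=G_{\{z\}}$.

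Give each edge conductance $\lambda$, and join each $x$ to a new vertex $\dagger$ with conductance $(1-\lambda)d(x)$. Identifying the complement of a large finite set with $\dagger$ gives a finite network, whose Green function grounded at $\dagger$ converges to $G$ as the set grows. Hence $r$ is a metric on $V\cup\{\dagger\}$, with $r(x,\dagger)=\rho(x)$, and neighbors are at distance at most $1/\lambda\le2$; see \cite[Chapter 2]{LP}. In particular $|\rho(x)-\rho(y)|\le r(x,y)$. The Markov property and the symmetry of $G$ give
\begin{equation}\label{eq:h}
h(x,y)=\frac{G(x,y)}{\rho(y)}\le\frac{\rho(x)}{\rho(y)},\qquad
1-h(x,y)=\frac{r(x,y)+\rho(y)-\rho(x)}{2\rho(y)}\le\frac{r(x,y)}{\rho(y)},
\end{equation}
\begin{equation}\label{eq:Gz}
G_z(x,y)=G(x,y)-G(x,z)h(y,z).
\end{equation}
Thus $G_z(x,x)=r(x,z)-\rho(z)(1-h(x,z))^2$. For $z\in U$ and $x\notin U$ it follows that
\begin{equation}\label{eq:GU}
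\frac1{d(x)}\le G_U(x,x)\le G_z(x,x)\le r(x,z),\qquad
G_z(x,x)\ge r(x,z)-\frac{r(x,z)^2}{\rho(z)} .
\end{equation}

We recall the reduced network on a finite set $D\subset V$. For distinct $x,y\in D$, let $c_{xy}/d(x)$ be the probability that the walk from $x$ first returns to $D$ at $y$. Let $c_{x\dagger}/d(x)$ be the probability that it never returns to $D$. These conductances are symmetric, $c_{xy}\ge\lambda$ for neighbors, and
\begin{equation}\label{eq:total}
\sum_{y\ne x}c_{xy}=1/G_{D\setminus\{x\}}(x,x).
\end{equation}
The inverse of the matrix $G|_D$ has quadratic form $\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$, where the sum is over pairs in $D\cup\{\dagger\}$ and $f(\dagger)=0$. Taking the trace of $(G|_D)^{-1}G|_D$ gives Foster's identity
\begin{equation}\label{eq:foster}
\sum_{\{x,y\}}c_{xy}\,r(x,y)=|D|.
\end{equation}
By \eqref{eq:Gz}, killing at a vertex amounts to taking a Schur complement. So for every $w\in V$ and every ordering $v_1,\dots,v_m$ of $D$,
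\begin{equation}\label{eq:energy}
\sum_{\{x,y\}}c_{xy}\big(G(w,x)-G(w,y)\big)^2=\rho(w)-G_D(w,w)\le\rho(w),
\end{equation}
\begin{equation}\label{eq:det}
\det G|_D=\prod_{i=1}^m G_{\{v_{i+1},\dots,v_m\}}(v_i,v_i).
\end{equation}

\subsection{The Probability of a Given Range}

\begin{lem}\label{lem:tree}
Let $A\subset V$ be finite and $\emptyset\ne D\subset\p A$. There is a spanning tree $\cT$ of the complete graph on $D\cup\{\dagger\}$ such that
$$\Pr[R(t)=A\text{ for some }t\le T]\le\frac{2^{|D|}\max_D\rho}{\det G|_D}\le\Big(\max_D\rho\Big)\prod_{e\in\cT}\frac4{r(e)} .$$
\end{lem}

\begin{proof}
Let $m=|D|$. Let $v_1,v_2,\dots$ be the vertices of $D$ in order of first visit, and let $U_i=D\setminus\{v_1,\dots,v_i\}$. For $i<m$, let $E_i$ be the event that $v_{i+1}$ exists, and that between the first visits to $v_i$ and $v_{i+1}$ the walk never steps from $v_i$ to $V\setminus A$.

From $v_i$, the walk reaches $U_i$ before returning with probability at most $1/(d(v_i)G_{U_i}(v_i,v_i))$. It steps out of $A$ with probability at least $\lambda/d(v_i)$. Hence, given the past at the first visit to $v_i$, the probability of $E_i$ is at most $1/(\lambda G_{U_i}(v_i,v_i))$. Therefore
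$$\E\prod_{i<m}\mathbf 1_{E_i}\,\lambda\,G_{U_i}(v_i,v_i)\le1 .$$
On the event in the lemma all $E_i$ occur. By \eqref{eq:det} the product then equals $\lambda^{m-1}\det G|_D/\rho(v_m)$, whatever the order of the visits. This proves the first inequality.

By the matrix-tree theorem, $1/\det G|_D=\sum_\cT\prod_{e\in\cT}c_e$. Orienting each tree towards $\dagger$ gives
$$\sum_\cT\prod_{e\in\cT}c_e\,r(e)\le\prod_{x\in D}\sum_{y\neq x}c_{xy}\,r(x,y)\le2^m,$$
by \eqref{eq:foster} and the inequality of arithmetic and geometric means. Now take the tree that minimizes $\prod_{e\in\cT}r(e)$.
\end{proof}

\section{Graphs of Bounded Degree}\label{sec:formula}

In this section the degrees are at most $\Delta$ and $n\ge16$. Constants depend only on $\Delta$. We have $1/\Delta\le\rho\le C\sqrt n$, because $\Pr_x[S(t)=x]\le C/\sqrt{t+1}$ on every infinite connected graph with degrees at most $\Delta$ \cite[Corollary 14.6]{Woess}.

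\subsection{Cells}

Let $L_j=\{x:2^j\le\rho(x)<2^{j+1}\}$, and let $k_0$ be the largest integer with $2^{k_0}\le2^{-11}/\Delta$. In each nonempty $L_j$ choose, for $k=j-10,j-11,\dots,k_0$, an increasing sequence of maximal $2^k$-separated sets in the metric $r$. Their points are the \emph{centers} of level $k$. By \eqref{eq:GU}, every vertex is a center of level $k_0$.

Link each center of level $k<j-10$ to a center of level $k+1$ in $L_j$ at distance less than $2^{k+1}$, choosing the vertex itself when possible. A \emph{cell} $Q$ of level $k$ consists of the vertices whose chain of links passes through a given level $k$ center $x_Q$. Put $s_Q=2^k$. Cells of different levels are regarded as distinct. They form a forest whose leaves are single vertices. Its roots, the cells of level $j-10$ in $L_j$, are the \emph{top cells}. We write $Q'\preceq Q$ if $Q'$ is $Q$ or a descendant of $Q$. Define
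$$\mu(x)=\frac{h(x)}{\rho(x)}=\frac{G(o,x)}{\rho(x)^2},\qquad \Sigma=\sum_Q s_Q\,\mu(x_Q).$$

We have $Q\subset B(x_Q,2s_Q)$ and $2s_Q\le2^{-9}\rho(x_Q)$. By \eqref{eq:h},
\begin{equation}\label{eq:harnack}
h(y,z)\ge\tfrac12\quad\text{and}\quad\mu(y)\asymp\mu(z)\qquad\text{for }y,z\in B(x_Q,2s_Q).
\end{equation}
Since $\sum_xh(x)=\E|R|\le n$, these balls are finite and $\Sigma<\infty$. Note also that the level $k$ centers in the sets $L_j$ with $j$ of a given parity are $2^k$-separated.

\begin{lem}\label{lem:SigmaPsi}
$\Sigma\asymp\Psi(n)$.
\end{lem}

\begin{proof}
If $y\in Q$ then $Q\subset B(y,4s_Q)$. So the integral in $\Psi$ at $y$ is at most $C\sum_{Q\ni y}s_Q/|Q|$. With \eqref{eq:harnack} this gives $\Psi\le C\Sigma$.

For the converse, $|B(y,s)|=1$ when $s<1/\Delta$, so $\sum_y\mu(y)\le\Delta\Psi$. This handles the levels $k<20$. Let $Q$ have level $k\ge20$, and put $s=2^k$ and $B_Q=B(x_Q,s/3)$. A vertex lies in at most two such balls of each level. If $|B_Q|\ge s^2$, then $s\mu(x_Q)\le C2^{-k}\sum_{z\in B_Q}\mu(z)$. So these cells contribute at most $C\Psi$ in total.

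Suppose $|B_Q|<s^2$. Along a path from $x_Q$ that leaves $B_Q$, choose vertices $y_i$, $1\le i\le s/24$, with $r(x_Q,y_i)\in[4i-2,4i]$. Consider integers $l\in[k/2,k-5]$; there are at least $k/4$ of them. Since $B(y_i,2^{k-4})\subset B_Q$ has fewer than $4^k$ points, for each $i$ at least $k/8$ of these $l$ satisfy $|B(y_i,2^{l+1})|\le2^{16}|B(y_i,2^l)|$. For such $i$ and $l$,
$$\sum_{z\in B(y_i,2^l)}\frac1{|B(z,2^l)|}\ge2^{-16}.$$
For fixed $l$, a vertex lies in at most $2^{l+1}$ of the balls $B(y_i,2^l)$. Summing over $i$ and $l$ gives
$$s\mu(x_Q)\le\frac Ck\sum_{k/2\le l\le k}\ \sum_{z\in B_Q}\frac{2^l\mu(z)}{|B(z,2^l)|}.$$
Now sum over $Q$. Each pair $(z,l)$ that appears has $2^l\le\rho(z)$, and its total coefficient is at most $\sum_{l\le k\le2l}C/k\le C$. The sum is therefore at most $C\Psi$.
\end{proof}

\subsection{Lower Bound}

We first compare the entropy with the boundary.

\begin{lem}\label{lem:Phi}
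$\E\Phi(\p R)\le C(\overline H(n)+\log n)$.
\end{lem}

\begin{proof}
Let $p(A)=\Pr[R=A]$ and $m=|\p A|$. At its first visit to each vertex of $\p A$, the walk steps out of $A$ with probability at least $1/(2\Delta)$. So $m\le C\log(1/p(A))$, as in \cite{BKYY}. Let $\cT$ be the tree of Lemma~\ref{lem:tree} for $D=\p A$. Since $r(e)\ge1/\Delta$ and $\rho\le n$,
$$\sum_{e\in\cT}\log^+r(e)\le\log(1/p(A))+\log n+m\log(4\Delta).$$
There is a closed tour of $\cT$ using each edge twice. Measuring it in the metric $\min\{r,s\}$ shows that $s\,\cN(\p A,s)\le2\sum_{e\in\cT}\min\{r(e),s\}$. Dividing by $s$ and summing over $s=2^k$, we get
$$\Phi(\p A)\le C\sum_{e\in\cT}(1+\log^+r(e))\le C\log(n/p(A)).$$
Take expectations, and use $H(R)\le\overline H(n)+H(T)\le\overline H(n)+\log n+1$.
\end{proof}

It remains to find enough boundary. To each cell $Q$ attach a path from $x_Q$ to a vertex $y_Q$, as follows. If $s_Q<400$, the path is a single edge. Otherwise, it is any path stopped at its first vertex with $r(x_Q,y_Q)\ge s_Q/200$; it then stays in $B(x_Q,s_Q/100)$. Put $e_Q=\{x_Q,y_Q\}$. By \eqref{eq:GU} and \eqref{eq:harnack}, if $Q\subset L_j$ and $\{y,z\}=e_Q$, then
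\begin{equation}\label{eq:pair}
h(y,z)\ge\frac1{2\Delta},\qquad cs_Q\le G_z(y,y)\le r(y,z)\le Cs_Q,\qquad\rho(y)\le C_02^j .
\end{equation}

Say that $Q$ is \emph{split} if $R$ contains exactly one vertex of $e_Q$. The path of a split cell meets $\p R$. Let $2^k\ge400$, and pick one boundary vertex on the path of each split cell of level $k$. Among cells with $j$ of a given parity, these vertices are $2^{k-1}$-separated, and they have $\rho\ge2^{k-1}$. So there are at most $2\cN(\p R,2^{k-1})$ split cells of level $k$. The same argument gives the same bound for the number of split top cells of level at least $k$. Each of the boundedly many levels with $2^k<400$ has at most $(\Delta+1)|\p R|$ split cells. With $\omega_j=j-k_0$, we conclude that
\begin{equation}\label{eq:splitcount}
\#\{\text{split cells}\}+\sum_j\omega_j\,\#\{\text{split top cells in }L_j\}\le C\,\Phi(\p R).
\end{equation}
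We estimate splitting probabilities using the identity
\begin{equation}\label{eq:split}
\Pr_w[y\in R,\ z\notin R]=\frac{G_z(w,y)}{G_z(y,y)}\,(1-h(y,z)),
\end{equation}
whose first factor is the probability of hitting $y$ before $z$.

\begin{lem}\label{lem:fine}
Let $W$ be a top cell and let $\mathcal Q$ be the set of cells $Q\preceq W$ of a given level. Then
$$\sum_{Q\in\mathcal Q}s_Q\,\mu(x_Q)\le C\sum_{Q\in\mathcal Q}\Pr[Q\text{ is split}]+Ch(x_W).$$
\end{lem}

\begin{proof}
Let $W\subset L_j$ and $u=2^j$, and let $s$ be the common value of $s_Q$. The walk hits $\bigcup_{Q\in\mathcal Q}e_Q$ with probability at least $h(x_W)$. Condition on it first doing so at $w$, and let $f=G(w,\cdot)$.

Write $e_Q=\{y,z\}$ with $\rho(z)\ge\rho(y)$. By \eqref{eq:h} and \eqref{eq:pair}, $1-h(y,z)\ge cs/u$. By \eqref{eq:harnack} and \eqref{eq:pair}, $f(z)=h(w,z)\rho(z)\ge cu$. So by \eqref{eq:Gz} there is $c_1>0$ with
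$$G_z(w,y)=f(y)-f(z)+f(z)(1-h(y,z))\ge2c_1s-|f(y)-f(z)| .$$
Call $Q$ \emph{steep} if $|f(y)-f(z)|>c_1s$. By \eqref{eq:split}, a cell that is not steep is split with conditional probability at least $cs/u$.

Let $m$ be the number of steep cells, and consider the reduced network on the union of their pairs. We claim that the edges $e_Q$ have total conductance at least $cm/s$. If $s<400$, this holds because each has conductance at least $1/2$ and belongs to at most two cells. If $s\ge400$, all other edges have $r\ge s/2$, so by \eqref{eq:foster} their total conductance is at most $4m/s$. By \eqref{eq:total} and \eqref{eq:GU}, the total conductance at each $x_Q$ is at least $100/s$. The claim follows.

Now \eqref{eq:energy} gives $cms\le\rho(w)\le C_0u$, so $m\le Cu/s$. Thus
$$\sum_{Q\in\mathcal Q}\Pr[Q\text{ is split}]\ge c\,h(x_W)\big(|\mathcal Q|s/u-C\big).$$
Since $\mu(x_Q)\asymp h(x_W)/u$, this proves the lemma.
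\end{proof}

A top cell in a bottleneck may never be split. The idea of the next lemma is that $\rho$ decreases along a bottleneck, and that the walk creates boundary whenever it climbs back. Let $a_j$ be the sum of $h(x_W)$ over the top cells $W\subset L_j$.

\begin{lem}\label{lem:top}
$\sum_j\omega_ja_j\le C\E\Phi(\p R)+C\log n\log(2+\Sigma)$.
\end{lem}

\begin{proof}
Set $\delta=2^{-15}/\Delta$ and $C_1=2^{11}$. Let $K=2^\kappa$ be a large constant, fixed below. Call a top cell $W\subset L_j$ \emph{exposed} if, not later than its first visit to $e_W$ (if any), the walk is at a vertex $w$ with
$$\rho(w)\le K2^j\qquad\text{and}\qquad\delta\le h(w,x_W)\le1-\delta .$$

\emph{Step 1: $\Pr[W\text{ is split}]\ge(c/K)\Pr[W\text{ is exposed}]$.}
Start the walk from such a $w$. Write $e_W=\{y,z\}$ so that $y$ is hit before $z$ with probability at least $\delta/2$. Then $w\ne z$, and $G_z(w,y)\ge c2^j$ by \eqref{eq:pair}. If $h(w,z)>1-\delta/2$, then with probability at least $\delta/2$ the walk hits $z$ and misses $x_W$. Otherwise,
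$$1-h(y,z)\ge\frac{G_z(y,w)}{G_z(w,w)}(1-h(w,z))\ge\frac cK ,$$
and \eqref{eq:split} applies. The strong Markov property completes the step.

\emph{Step 2: for any $w$, at most $C_1$ top cells of $L_j$ have $h(w,x_W)>1-\delta$.}
Let $x,x'$ be the centers of two of them. One, say $x$, is hit first from $w$ with probability at least $1/3$. Hence $1-h(x,x')\le3\delta$. By \eqref{eq:h},
$$\rho(x)-\rho(x')\ge r(x,x')-12\delta2^j\ge2^{j-11}.$$
There is room for at most $2^{11}$ such values in $[2^j,2^{j+1})$.

\emph{Step 3: counting.}
Fix $j$. A \emph{sojourn} is a maximal interval of times in $[0,T]$ on which $\rho(S(t))\le K2^j$. It is \emph{deep} if it visits $Z=\{\rho\le C_02^j\}$.

Suppose $W\subset L_j$ is not exposed and $x_W\in R$. The first visit to $e_W$ lies in a deep sojourn. At that time $h(\cdot,x_W)\ge\delta$, and hence $h(\cdot,x_W)>1-\delta$. Along an edge $h(\cdot,x_W)$ changes by a factor of at most $2\Delta$. So by backward induction it exceeds $1-\delta$ at the start of the sojourn. By Step 2, each deep sojourn accounts for at most $C_1$ such cells.

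A sojourn can contain $T$ only if $\rho(S(T))\le K2^j$. For large $K$, every other deep sojourn is followed by a vertex of $L_{j+\kappa}$, lying in some top cell $W'$. Call the part of the walk from the sojourn's last visit to $Z$ until that vertex a \emph{climb} into $W'$.

Fix $W'$ and let $\tau$ be the hitting time of $W'\cup e_{W'}$. At most one climb into $W'$ starts by time $\tau$. Along it, $h(\cdot,x_{W'})$ goes from at most $C_0/K<\delta$ to at least $1/2$. The first value that is at least $\delta$ is at most $2\Delta\delta\le1-\delta$, and it occurs by time $\tau$. So this climb makes $W'$ exposed.

For the later climbs, note that $\Pr[\tau<\infty]\le2\Delta h(x_{W'})$. From $Z$ the walk hits $W'$ with probability at most $2C_0/K$, by \eqref{eq:h} and \eqref{eq:harnack}. So the expected number of climbs into $W'$ starting after $\tau$ is at most $2\Delta h(x_{W'})\sum_{i\ge1}(2C_0/K)^i$.

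Let $b_j$ be the expected number of exposed top cells in $L_j$. Fixing $K$ large enough, we have shown
$$a_j\le b_j+C_1b_{j+\kappa}+\tfrac12a_{j+\kappa}+C_1\Pr[\rho(S(T))\le K2^j].$$
Multiply by $\omega_j\le\omega_{j+\kappa}$ and sum over the finitely many $j$ with $L_j\ne\emptyset$. By Step 1, \eqref{eq:splitcount} and $\rho\le C\sqrt n$,
$$\sum_j\omega_ja_j\le C\E\Phi(\p R)+C\log n\cdot\E\log\frac{C\sqrt n}{\rho(S(T))}.$$
Finally, $\Pr[S(T)=x]=d(x)G(o,x)/n$, so $\E[n/\rho(S(T))^2]\le\Delta\sum_x\mu(x)\le C\Sigma$. Jensen's inequality finishes the proof.
\end{proof}

\begin{cor}\label{cor:lower}
$\Sigma\le C(\E\Phi(\p R)+\log n\log\log n)$.
\end{cor}

\begin{proof}
There are at most $\omega_j$ levels in $L_j$. Summing Lemma~\ref{lem:fine} and using \eqref{eq:splitcount} and Lemma~\ref{lem:top} gives $\Sigma\le C\E\Phi(\p R)+C\log n\log(2+\Sigma)$. The last term is at most $\Sigma/2$ unless $\Sigma\le C'\log n\log\log n$.
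\end{proof}

\subsection{Upper Bound}

The \emph{state} of a cell is \emph{empty}, \emph{full} or \emph{mixed}, according as $R$ contains none, all or a proper part of it. We describe $R$ by giving the states from the top down. A cell visited many times is likely to be full, so we use local time as side information.

Give each visit an independent exponential holding time of mean $1$. The local time $\ell_x$ is the time spent at $x$ divided by $d(x)$. Given $x\in R$, its final value is exponential with mean $\rho(x)$.

We use the generalized second Ray--Knight theorem \cite{EKMRS} in the following form (see also \cite{DLP}). On a finite connected network, run the walk from $x$ until $\ell_x=u$, where local times are normalized by total conductance. Let $\eta$ be an independent centered Gaussian field with $\eta_x=0$, such that $\E(\eta_y-\eta_z)^2$ is the effective resistance. Then the fields $\ell_y+\eta_y^2/2$ and $(\eta_y+\sqrt{2u})^2/2$ have the same law. Comparing the minimum over a set $D$ of each field with $u/4$ gives
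\begin{equation}\label{eq:RK}
\Pr_x[\ell_y=0\text{ for some }y\in D]\le2\Pr\big[\max_D|\eta|\ge\sqrt{u/2}\,\big].
\end{equation}

Define $\beta(Q)=\sum_{Q'\preceq Q}(s_{Q'}/s_Q)^2\ge1$. Exchanging the order of summation and using \eqref{eq:harnack},
\begin{equation}\label{eq:beta}
\sum_Qs_Q\,\mu(x_Q)\beta(Q)\le C\sum_{Q'}s_{Q'}\mu(x_{Q'})\sum_{Q\succeq Q'}\frac{s_{Q'}}{s_Q}\le C\Sigma .
\end{equation}

\begin{lem}\label{lem:cover}
Let $Q$ be a cell, $x=x_Q$ and $s=s_Q$. Let $Z=\lceil\ell_x/s\rceil$, where $\ell_x$ is the final local time. Let $Q'$ be $Q$ or a child of $Q$. For all $m\ge0$,
\begin{align*}
\Pr[Z=m,\ Q\text{ mixed}]&\le4s\mu(x),\\
\Pr[Z=m,\ Q\text{ mixed},\ Q'\not\subset R]&\le Cs\mu(x)\beta(Q')(m+1)^{-4}.
\end{align*}
\end{lem}

\begin{proof}
For $m\ge1$ we have $\Pr[Z=m]\le h(x)s/\rho(x)$. For $m=0$, the walk hits $Q$ with probability at most $2h(x)$, and then misses $x$ with probability at most $2s/\rho(x)$. This proves the first bound, and the second for $m\le1$.

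Let $m\ge2$ and $u=(m-1)s$. Apply the Markov property when the walk hits $x$ and when $\ell_x$ reaches $u$. The second probability is then at most $s\mu(x)$ times
$$\Pr_x[\ell_x\text{ reaches }u\text{ before }Q'\text{ is covered}].$$
By \eqref{eq:RK} on the approximating finite networks and Markov's inequality, this is at most $Cu^{-4}\E\max_{Q'}|\eta|^8$, where $\eta_x=0$ and $\E(\eta_y-\eta_z)^2=r(y,z)$.

Let $k$ be the level of $Q'$. At most $\beta(Q')4^{k-i}$ cells of level $i$ lie in $Q'$. The increment of $\eta$ along the link from each of their centers has variance at most $2^{i+1}$. Summing along the links,
$$\big\|\max_{Q'}|\eta|\big\|_8\le C\sum_{i\le k}\big(\beta(Q')4^{k-i}\big)^{1/8}2^{i/2}\le C\beta(Q')^{1/8}\sqrt s .\qedhere$$
\end{proof}

\begin{lem}\label{lem:upper}
$H(R)\le C\Sigma$.
\end{lem}

\begin{proof}
We begin with the top cells. Reveal the state of the one containing $o$. Then, by a fixed rule, keep revealing top cells joined by an edge to one already found nonempty, until none remain. Since $R$ is connected, this determines all top states. The answers form a prefix-free ternary code, so their entropy is at most $\log3$ times the expected number of revealed cells. From $W$, or from any top cell adjacent to $W$, the walk hits $x_W$ with probability at least $1/(8\Delta)$. So $W$ is revealed with probability at most $8\Delta h(x_W)\le Cs_W\mu(x_W)$. Hence the top states have entropy at most $C\Sigma$.

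Next we bound the entropy of the states of the children of $Q$, given the state of $Q$. There is nothing to describe unless $Q$ is mixed. In that case we describe $Z$ together with these states, using Proposition~\ref{prop:ent}(1) with the following distribution. The value $Z=m$ has probability $1/((m+1)(m+2))$. Given $Z=m$, the children are independent. Each is empty with probability $\frac13(m+1)^{-2}$, mixed with the same probability, and full otherwise.

Thus $Z=m$ costs at most $2\log(m+2)$, a full child at most $C(m+1)^{-2}$, and any other child at most $C\log(m+2)$. By Lemma~\ref{lem:cover} the expected cost is at most
$$Cs_Q\,\mu(x_Q)\Big(\beta(Q)+\sum_{Q'\text{ child of }Q}\beta(Q')\Big).$$
The states of all cells determine $R$. The chain rule, \eqref{eq:harnack} and \eqref{eq:beta} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We have $\overline H(n)=H(R|T)\le H(R)$. Lemmas~\ref{lem:SigmaPsi}, \ref{lem:Phi} and~\ref{lem:upper} and Corollary~\ref{cor:lower} give all assertions but the last. On a transient graph, Theorem~\ref{thm:bounded} and $\Pr[T\ge n]\ge1/4$ give $\overline H(n)\ge c\log^2n$ for large $n$. All three quantities then exceed $\log n\log\log n$ for large $n$.
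\end{proof}

\section{Transient Graphs}\label{sec:transient}

From now on the graph is transient and the walk is not killed. The functions $G,\rho,r,h$ are those with $\lambda=1$, so neighbors have $r\le1$. Constants are universal, $\F(t)$ is the filtration of the walk, and $p_t(A)=\Pr[R(t)=A]$.

\subsection{Lower Bounds}

For a threshold $K$, let $\zeta=\inf\{t:\rho(S(t))>K\}$. We show that reaching resistance $K$ costs entropy $\log^2K$, and that for suitable $K$ staying below it costs even more.

\begin{lem}\label{lem:climb}
If $K$ is large enough in terms of $\rho(o)$, and $\Pr[\zeta\le n]\ge1/10$, then $H(n)\ge c\log^2K$.
\end{lem}

\begin{proof}
Let $b=1000$ and $b^m\le K<b^{m+1}$. Consider integers $k\in[m/2,m)$; we may assume $b^k>\rho(o)$. Let $U_k$ be the set of vertices joined to $\{\rho\ge100b^k\}$ by a path inside $\{\rho\ge b^k\}$, and let $\sigma_k$ be its hitting time. Then $\sigma_k\le\zeta$.

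Suppose $\sigma_k<\infty$. The preceding vertex has $\rho<b^k$, so $\rho(S(\sigma_k))\le b^k+1$. By a fixed rule, choose a path in $U_k$ from $S(\sigma_k)$, ending at its first vertex $y_k$ with $\rho\ge100b^k$. On this path $b^k\le\rho\le101b^k$. The vertex $y_k$ has not yet been visited. By \eqref{eq:h}, the conditional probability that it is ever visited is at most $1/50$. If $\sigma_k\le n$ and $y_k$ is never visited, then the path contains a vertex $v_k\in\p R(n)$.

By Markov's inequality, with probability at least $1/10-1/25$ such a vertex $v_k$ exists for at least half of the values of $k$. Each $v_k$ is at distance at least $b^k/2$ from $\dagger$ and from the other $v_l$. Apply Lemma~\ref{lem:tree} to these vertices, orienting the tree towards $\dagger$. On this event it gives
$$-\log p_n(R(n))\ge\sum_{k:\,v_k\text{ exists}}\log(b^k/8)-\log K\ge c\log^2K .\qedhere$$
\end{proof}

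For stopping times $t_0\le\dots\le t_J\le n$, the chain rule gives
\begin{equation}\label{eq:chain}
H(n)\ge\sum_{j<J}I\big(R(n);S(t_{j+1})\,\big|\,\F(t_j)\big).
\end{equation}
Since $S(t_{j+1})\in R(n)$, Proposition~\ref{prop:ent}(2) applies to each term, with either variable in the role of $Y$. Let $d_A(x)$ be the number of neighbors of $x$ in $A$. Taking $t_j=j$ and $Y=R(n)$ gives
\begin{equation}\label{eq:hazard}
H(n)\ge\E\sum_{i<n}\log\frac{d(S(i))}{d_{R(n)}(S(i))}\ge\E\sum_{i<n}\Big(1-\frac{d_{R(n)}(S(i))}{d(S(i))}\Big).
\end{equation}
The other choice gives the following lemma.

\begin{lem}\label{lem:fresh}
Let $t_0\le\dots\le t_J\le n$ be stopping times and $x_j=S(t_j)$. Among the $j<J$ with $t_{j+1}<\zeta$, call $j$ \emph{fresh} if $x_{j+1}\notin R(t_j)$, and \emph{stale} if $x_{j+1}\in R(t_j)\setminus\{x_j\}$. Then
$$\E\sum_{j\text{ fresh}}r(x_j,x_{j+1})\le K\big(2H(n)+1+\E\#\{j\text{ stale}\}\big).$$
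\end{lem}

\begin{proof}
For $y\notin R(t_j)$ we have $\Pr[y\in R(n)\,|\,\F(t_j)]\le h(x_j,y)$. So \eqref{eq:chain}, with $Y=x_{j+1}$, gives
$$H(n)\ge\E\sum_{j\text{ fresh}}(1-h(x_j,x_{j+1})).$$
By \eqref{eq:h}, for fresh $j$,
$$r(x_j,x_{j+1})\le2K(1-h(x_j,x_{j+1}))+\rho(x_j)-\rho(x_{j+1}).$$
Summed over all $j$ with $t_{j+1}<\zeta$, the differences $\rho(x_j)-\rho(x_{j+1})$ telescope to at most $K$. Omitting a stale $j$ changes this sum by at most $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\Delta$ bound the degrees and take $K=n^{1/4}$. By Lemma~\ref{lem:climb} we may assume $\Pr[\zeta>n]\ge0.9$. Once discovered, a vertex with $\rho\le K$ is visited at most $\Delta K$ times in expectation. Applying this to the first $\lfloor\sqrt n\rfloor$ vertices discovered gives
$$\Pr[\zeta>n,\ |R(n)|\le\sqrt n\,]\le\Delta K/\sqrt n\to0 .$$
Use Lemma~\ref{lem:fresh} with $t_j=\min\{n,\inf\{t:|R(t)|=j+1\}\}$, $0\le j\le n$. At most one $j$ is stale. On $\{\zeta>n\}$ there are $|R(n)|-1$ fresh $j$, each with $r\ge1/\Delta$. Hence $H(n)\ge n^{1/4}/(4\Delta)-1\ge\log^2n$ for large $n$.
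\end{proof}

With unbounded degrees, distinct vertices can be very close in resistance. We therefore use only one vertex per time scale.

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Let $n$ be large, and set
$$M=(\log\log n)^2,\quad K=(\log n)^{1/4},\quad\Lambda=\lceil e^{\sqrt{\log n}}\rceil,\quad J=\lfloor\tfrac12\sqrt{\log n}\rfloor .$$
By Lemma~\ref{lem:climb}, it suffices to derive a contradiction from the assumptions that $H(t)\le M$ for all $t\le n$ and that $\Pr[\zeta>n]\ge0.9$. In Steps 1--3, $t$ is one of $\Lambda,\Lambda^2,\dots,\Lambda^J$. Note that $\Lambda t\le n$.

\emph{Step 1: the range has small volume.}
Let $d'(x)=\min\{d(x),2t\}$ and $v=\sum_{x\in R(t)}d'(x)$. We claim that
\begin{equation}\label{eq:vol}
\E v\le128tM .
\end{equation}
Let $e(x)$ be the number of unvisited neighbors of $x$ at the first visit to $x$. After $l$ more steps, at least $e(x)-l$ of them are still unvisited. Summing \eqref{eq:hazard} over the times $1,\dots,2t$, and adding the terms with $l=0$, we get
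$$\E\sum_{x\in R(t)}\sum_{l=0}^t\frac{(e(x)-l)^+}{d(x)}\le2tM+t+1\le4tM .$$
The inner sum is at least $e(x)\min\{e(x),t\}/(2d(x))$. Put $e'(x)=\min\{e(x),2t\}$. Then
$$\frac{e'(x)^2}{d'(x)}\le\frac{4e(x)\min\{e(x),t\}}{d(x)} .$$
This is immediate if $d(x)\le2t$, and otherwise follows from $e(x)\ge d(x)-t>d(x)/2$. Thus $\E\sum e'^2/d'\le32tM$, with sums over $R(t)$.

Assigning each edge within $R(t)$ to the endpoint visited first shows that there are at most $\sum e'$ such edges. Assigning it to the other endpoint shows that there are exactly $\sum(d-e)$. Since $d'\le e'+(d-e)$, we get $v\le2\sum e'$. By Cauchy--Schwarz, $v\le4\sum e'^2/d'$, which proves \eqref{eq:vol}.

\emph{Step 2: a typical position is far from unvisited vertices.}
Let $i$ be a uniform integer in $[t/\Lambda,t)$, independent of the walk, and let $x=S(i)$. Put $\theta=10^{-5}/M$ and $\varepsilon=\theta/(200M)$. We claim that
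\begin{equation}\label{eq:deep}
\Pr[r(x,y)\ge\varepsilon\text{ for all }y\notin R(t)]\ge0.97 .
\end{equation}
Let $\nu$ be the number of visits to $x$ during $[i,t)$. By \eqref{eq:hazard}, the expected number of times before $t$ spent at degrees above $2t$ is at most $2M$. At most $\theta v$ of the other times are among the last $\theta d(z)$ visits before $t$ to the current vertex $z$. Hence
$$\Pr[\nu\le\theta d(x)]\le\frac2t(2M+128\theta tM)\le0.01 .$$
There are at most $e^{100M}$ sets $A$ with $p_t(A)\ge e^{-100M}$. By Markov's inequality, $R(t)$ is one of them with probability at least $0.99$. Fix such an $A$, and condition on $i$ and on $x\in A$. The number of visits to $x$ from time $i$ until the walk next leaves $A$ is geometric with mean $d(x)G_{V\setminus A}(x,x)$. It exceeds $200M$ times its mean with probability at most $e^{1-200M}$. On $\{R(t)=A\}$ it is at least $\nu$. A union bound over $A$ shows that $G_{V\setminus R(t)}(x,x)\ge\varepsilon$ with probability at least $0.97$. Now \eqref{eq:GU} gives \eqref{eq:deep}.

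\emph{Step 3: a much later position is new.}
Let $i'$ be a uniform integer in $[t,\Lambda t)$, independent of the walk. We claim that
\begin{equation}\label{eq:new}
\Pr[i'<\zeta,\ S(i')\in R(t)]\le3M/\log\Lambda .
\end{equation}
By the first inequality in \eqref{eq:hazard} at time $t+1$, the probability that $R(t)$ contains a vertex of degree above $2t\sqrt\Lambda$ is at most $2M/\log\Lambda$. Suppose it contains none and $t<\zeta$. Given $\F(t)$, the expected number of visits to $R(t)$ from time $t$ on is then at most $K\sum_{x\in R(t)}d(x)\le K\sqrt\Lambda\,v$. By \eqref{eq:vol}, this case contributes at most $128KM\sqrt\Lambda/(\Lambda-1)\le M/\log\Lambda$.

\emph{Step 4.}
For $0\le j\le J$, choose $t_j$ uniformly in $[\Lambda^j,\Lambda^{j+1})$, independently of the walk. Apply Lemma~\ref{lem:fresh} and average over these times. By \eqref{eq:deep} and \eqref{eq:new} with $t=\Lambda^{j+1}$, each $j<J$ is fresh with $r(x_j,x_{j+1})\ge\varepsilon$ with probability at least $1/2$. It is stale with probability at most $3M/\log\Lambda$. Therefore
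$$J\varepsilon/2\le K(2M+1+3MJ/\log\Lambda)\le5KM .$$
This says $J\le CKM^3$, which is false for large $n$.
\end{proof}

\subsection{Upper Bound}

We now construct the graph of Theorem~\ref{thm:general}(2). Let $\T$ be the tree rooted at $o$ in which vertices at depths $1,2,4,8,\dots$ have four children, and all others have one. To each $v\in\T$, at depth $|v|$, attach a complete graph $\mathcal K_v$ on $N_v=2^{|v|+3}$ vertices, one of which is $v$ and the rest of which are new.

The tree is of the kind mentioned in \cite{BKYY}: reaching depth $J$ costs entropy of order $\log^2J$. The cliques slow the walk so that $J\asymp\log n$. We must show that the partly visited cliques add little entropy.

The steps along tree edges form a simple random walk $Y$ on $\T$. Let $\sigma_j$ be the first time $Y$ reaches depth $j$. The depth of $Y$ is a walk on a half-line with conductances of order $(i+1)^2$ between $i$ and $i+1$. So $Y$ is transient, and so is our graph.

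\begin{lem}\label{lem:Y}
For the walk $Y$ and $j\ge2$:
\begin{enumerate}
\item the expected number of vertices ever visited at a given depth is at most $C$;
\item the expected number of vertices visited exactly once before $\sigma_j$ is at most $C\log j$;
\item the expected number of vertices visited during $[\sigma_{j-1},\sigma_j)$ is at most $C\log j$.
\end{enumerate}
\end{lem}

\begin{proof}
Stop $Y$ at depth $j\le\infty$. For $i<j$, let $m_i=\min\{i+1,j-i\}$. From depth $l$, the expected time spent at depth $i$ is at most
$$C(i+1)^2\sum_{\max\{i,l\}\le k<j}(k+1)^{-2}.$$
This is at most $Cm_i$ for every $l$, and at most $C$ for $l=j-1$.

Around a vertex $v$ of depth $i$, the spheres of radius at most $m_i/2$ have bounded size. So the resistance from $v$ to depth $j$ is at least $cm_i$. Hence, given that $v$ is visited, the number of visits is geometric with mean $g_v\ge cm_i$. Dividing the expected time at $v$ by $g_v$ gives the probability of a visit. Dividing it by $g_v^2$ gives the probability of exactly one visit. The first claim follows with $j=\infty$, and the others from $\sum_{i<j}1/m_i\le C\log j$.
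\end{proof}

Each visit of $Y$ to $v$ corresponds to a \emph{stay} of $S$ in $\mathcal K_v$. Given $Y$ the stays are independent, and the law of each depends only on its vertex. Consider a stay in a clique of size $N$. Let $\theta\ge1$ be its number of steps, including the exit step. For $a<\theta$, let $U(a)$ be the number of vertices of the clique not visited by this stay after $a$ steps. Put $\xi=\sqrt{NU(\theta-1)}$.

\begin{lem}\label{lem:stay}
We have $\Pr[\theta=1]\le C/N$, and $\Pr[\theta=a]\le C/N^2$ for $a\ge2$. Moreover,
$$\Pr[\theta>a]\le Ce^{-ca/N^2},\qquad\E\big[\sqrt{NU(a)};\,\theta>a\big]\le Ne^{-a/(4N)},\qquad\E\xi\le C .$$
\end{lem}

\begin{proof}
The first bound is clear. From any vertex of the clique, the walk exits at exactly the second step with probability at most $C/N^2$, and within two steps with probability at least $c/N^2$. This gives the other bounds on $\theta$. Each step goes to a given unvisited vertex of the clique with probability at least $1/(2N)$. So $\E[U(a);\theta>a]\le Ne^{-a/(2N)}$, and Cauchy--Schwarz gives the next bound. Finally, conditioning on the first $a$ steps when $\theta=a+2$,
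$$\E\xi\le N\Pr[\theta=1]+\frac C{N^2}\sum_{a\ge0}Ne^{-a/(4N)}\le C .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
We may assume $n$ is large. Let $J=\lceil\log_4n\rceil$ and $J'=J-\lceil5\log_2J\rceil$. Let $A=R(n)\cap\T$, and let $D$ be its maximal depth.

If $D\ge j$, then the first stay at depth $j-1$ has length at most $n$. By Lemma~\ref{lem:stay},
\begin{equation}\label{eq:depth}
\Pr[D\ge j\,|\,Y]\le\pi_j:=\min\{1,C2^{J-j}\}.
\end{equation}
In the other direction, from any smaller depth $Y$ reaches depth $J'$ in expected time at most $CJ^2$. So $\Pr[\sigma_{J'}>J^5]\le Ce^{-cJ^3}$. A stay before $\sigma_{J'}$ has $N^2\le CnJ^{-10}$, so it is longer than $n/J^5$ with probability at most $Ce^{-cJ^5}$. Hence
\begin{equation}\label{eq:early}
\Pr[D<J']\le n^{-2}.
\end{equation}

\emph{The tree.}
Let $Z_k$ be the number of vertices of $A$ at depth $2^k$. Given $A$ up to depth $2^k$, there are at most $(2^k+1)^{4Z_k}$ possibilities for $A$ up to depth $2^{k+1}$. By Lemma~\ref{lem:Y}(1) and \eqref{eq:depth}, $\E Z_k\le C\pi_{2^k}$. Therefore
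$$H(A)\le\log2+C\sum_{k\ge0}(k+1)\pi_{2^k}\le C\log^2J .$$

\emph{The cliques.}
For $v\in A$, let $u_v=|\mathcal K_v\setminus R(n)|$ and $X_v=\sqrt{N_vu_v}$. For $v\notin A$, let $X_v=0$. We describe $\mathcal K_v\setminus R(n)$, for $v\in A$, with the following distribution. The size is $0$ with probability $1-1/N_v$, and each of $1,\dots,N_v$ with probability $N_v^{-2}$. Given its size, the set is uniform. Since $\log\binom Nu\le u\log(eN/u)\le2\sqrt{Nu}$, Proposition~\ref{prop:ent}(1) and Lemma~\ref{lem:Y}(1) give
$$H(R(n)|A)\le C\E\sum_{v\in A}(N_v^{-1}+X_v)\le C+C\E\sum_vX_v .$$

Condition on $Y$, and let $v\ne o$ be a vertex it visits, with $N=N_v$. The stay just before the first stay at $v$ takes place in a clique of size $N/2$. Let $\theta'$ be its length, and condition also on its starting time $t_0$. If $t_0>n$, then $X_v=0$. If the first stay at $v$ is over by time $n$, then $X_v\le\xi$. If it is in progress at time $n$, then $X_v=\sqrt{NU(a)}$ with $a=n-t_0-\theta'$. By Lemma~\ref{lem:stay}, the conditional expectation of $X_v$ is at most
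$$\E\xi+\sum_{a\ge0}\Pr[\theta'=n-t_0-a]\,Ne^{-a/(4N)}\le C .$$
Thus
\begin{equation}\label{eq:Xv}
\E[X_v\,|\,Y]\le C\Pr[t_0\le n\,|\,Y].
\end{equation}
Also $X_o\le8$. We divide the other vertices visited by $Y$ into three classes, which are determined by $Y$.

\begin{itemize}
\item Vertices first visited during $[\sigma_j,\sigma_{j+1})$ for some $j\ge J'$. Here $t_0\le n$ implies $D\ge j-1$. By \eqref{eq:depth}, \eqref{eq:Xv} and Lemma~\ref{lem:Y}(3), they contribute at most $C\sum_{j\ge J'}\pi_{j-1}\log j\le C\log^2J$.

\item Vertices visited exactly once before $\sigma_{J'}$. By \eqref{eq:Xv} and Lemma~\ref{lem:Y}(2), they contribute at most $C\log J$.

\item Vertices visited at least twice before $\sigma_{J'}$. Let $\xi,\xi'$ belong to the first two stays at $v$. A nonzero value of either is at least $\sqrt{N_v}$. So on $\{D\ge J'\}$ we have $X_v\le\min\{\xi,\xi'\}\le\xi\xi'/\sqrt{N_v}$. The last quantity has conditional expectation at most $C/\sqrt{N_v}$, and these bounds have bounded expected sum by Lemma~\ref{lem:Y}(1). On $\{D<J'\}$ we have $\sum_vX_v\le Cn^{3/2}$, so by \eqref{eq:early} this event contributes at most $C$.
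\end{itemize}

Altogether $H(n)=H(A)+H(R(n)|A)\le C\log^2J\le C(\log\log n)^2$.
\end{proof}

\section{Concluding Remarks and Problems}

\subsection{Earlier Bounds}

On a vertex-transitive graph, splitting the walk at time $t\le n$ gives $H(n)\le H(t)+H(n-t)+\log(n+1)$. Averaging over $t$ and using Theorem~\ref{thm:formula} gives $H(n)\le C\Psi(n)+\log(n+1)$. On $\Z^2$ this is the upper bound of \cite{BKYY}.

For bounded degrees, $|B(x,s)|\ge\lfloor s/2\rfloor+1$, and so
$$\overline H(n)\le C\,\E\sum_{x\in R(T)}\frac{\log(2+\rho(x))}{\rho(x)},$$
with $\rho$ as in Theorem~\ref{thm:formula}. On a uniformly recurrent graph $\inf\rho\to\infty$ as $n\to\infty$, so $\overline H(n)=o(\E|R(T)|)$. This is an averaged form of Windisch's bound \cite{W} that needs no growth assumption.

\subsection{Open Questions}

\begin{itemize}
\item Theorem~\ref{thm:formula} concerns an average over time. What geometric quantity gives $H(n)$ at each fixed time?
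\item Can the additive term in the comparison of $\overline H(n)$ with $\E\Phi(\p R(T))$ be removed on recurrent graphs?
\item Theorem~\ref{thm:general}(1) concerns the running maximum. How small can $H(n)$ be along a subsequence on a transient graph of unbounded degree?
\end{itemize}

\end{document}
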